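# Sharp duality for maximal operators on concave function spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a $q$-concave Banach function space with associate space $X'$. On every space of homogeneous type we prove that the Hardy–Littlewood maximal operator satisfies $\|M\|_{X'}\lesssim\|M\|_X^q$. The power $q$ is optimal, even for unweighted variable Lebesgue spaces on the line. The same bound holds for Doob's maximal operator of an arbitrary filtration, with a constant of optimal order in $q$. We also give a necessary and sufficient condition that replaces concavity. Finally, we show that an arbitrary maximal operator has the duality property on all concave spaces if and only if it has it on weighted Lebesgue spaces. This gives duality for every Muckenhoupt basis and for one-sided maximal operators.

## 1. Introduction

### 1.1. Setting

Let $(\Omega,\mu)$ be a nonzero $\sigma$-finite measure space. A *Banach function space* $X$ is a normed ideal of measurable functions, with a lattice norm, which has the Fatou property and contains an a.e. positive function; see [LN]. Its associate space $X'$ is the Banach function space with norm
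$$\|g\|_{X'}=\sup_{\|f\|_X\le1}\int|fg|\,d\mu .$$
For an operator $S$, we write $\|S\|_X$ for its norm on $X$. A *weight* is a measurable function that is positive and finite a.e., and $L^s(w)=L^s(w\,d\mu)$.

Throughout, $1<q<\infty$. The space $X$ is *$q$-concave* with constant $L$ if, for all finite families,
$$\Big(\sum_j\|f_j\|_X^q\Big)^{1/q}\le L\Big\|\Big(\sum_j|f_j|^q\Big)^{1/q}\Big\|_X .$$
It satisfies a *lower $q$-estimate* with constant $L$ if this holds for disjointly supported $f_j$. We call $X$ *concave* if it is $q$-concave for some $q<\infty$. The weighted variable Lebesgue space $L^{p(\cdot)}_v$ has norm $\|fv\|_{L^{p(\cdot)}}$.

On a space of homogeneous type, $M$ is the Hardy–Littlewood maximal operator over balls. We make the customary assumptions that $\mu$ is Borel, that balls and maximal functions are measurable, and that balls have finite positive measure.

A *filtration* $\mathcal F=(\mathcal F_k)$ is an increasing family of sub-$\sigma$-algebras, indexed by an interval of $\mathbb Z$, on each of which $\mu$ is $\sigma$-finite. No regularity is assumed. Its conditional expectations are $E_k$, and $M_{\mathcal F}f=\sup_kE_k|f|$.

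### 1.2. Previous results

Diening [D2] proved that, for $1<p_-\le p_+<\infty$, the operator $M$ is bounded on $L^{p(\cdot)}(\mathbb R^n)$ if and only if it is bounded on $L^{p'(\cdot)}(\mathbb R^n)$. Lerner [L2] added weights, under an $A_\infty$ assumption. Karlovich [K] extended the unweighted theorem to spaces of homogeneous type. Shalukhina [Sh] recently proved Diening's averaging criterion on unbounded spaces of homogeneous type.

The strongest duality theorem known to us is due to Lerner [L4], and settles a conjecture of Nieraeth [N]:

> If $X$ is a concave Banach function space over $\mathbb R^n$ and $M$ is bounded on $X$, then $M$ is bounded on $X'$.

This theorem concerns Euclidean cubes, and no bound for $\|M\|_{X'}$ is stated.

Without concavity, several criteria for boundedness on $X'$ are known [L2, L3, N]. The most recent is due to Sawano, Izuki and Noi [SIN]. For ball Banach function spaces over $\mathbb R^n$, they show that $M$ is bounded on both $X$ and $X'$ if and only if the $\ell^r$-valued maximal inequality holds on $X$ for some $1<r<\infty$.

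### 1.3. New results

**Theorem A.** *For every space of homogeneous type there is a constant $C$ such that (i) and (ii) hold for all $1<q<\infty$.*

*(i) If $X$ satisfies a lower $q$-estimate with constant $L$, then*
$$\|M\|_{X'}\le\big(CL\|M\|_X\big)^q .$$

*(ii) If $1\le p(\cdot)\le q$ and $v$ is any weight, then*
$$\|M\|_{L^{p'(\cdot)}_{1/v}}\le\big(C\|M\|_{L^{p(\cdot)}_v}\big)^q .$$

*(iii) The power $q$ is optimal. There are exponents $p_n$ on $\mathbb R$, with $1<(p_n)_-\le(p_n)_+=q$, such that the norms $\|M\|_{L^{p_n(\cdot)}}$ are finite, tend to infinity, and satisfy*
$$\|M\|_{L^{p_n'(\cdot)}}\ge c_q\|M\|_{L^{p_n(\cdot)}}^q,\qquad c_q>0.$$

Applying (ii) with $v=1$ to $p$ and to $p'$ gives Karlovich's theorem with the optimal powers. Part (i) gives Lerner's theorem with the optimal power, on every space of homogeneous type. The underlying martingale result needs no doubling.

**Theorem B.** *Let $\mathcal F$ be any filtration.*

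*(i) If $X$ is $q$-concave with constant $L$, then*
$$\|M_{\mathcal F}\|_{X'}\le28\,q\,\big(L\|M_{\mathcal F}\|_X\big)^q .$$

*(ii) If $X$ only satisfies a lower $q$-estimate with constant $L$, the same holds with $30\,q\lceil\log_2q\rceil$ in place of $28q$.*

*(iii) In (i), the factor $28q$ cannot be replaced by a number smaller than $q/2$.*

Concavity is not necessary for duality. To state an exact condition, put
$$\delta_n(S,X)=\sup\Big\{\big\|\min_{1\le i\le n}Sf_i\big\|_X:\ f_1,\dots,f_n\text{ disjointly supported},\ \Big\|\sum_i f_i\Big\|_X\le1\Big\}.$$

**Theorem C.** *Let $X$ be any Banach function space on which $M_{\mathcal F}$ is bounded. The following are equivalent:*

*(a) $M_{\mathcal F}$ is bounded on $X'$;*

*(b) $\delta_n(M_{\mathcal F},X)\to0$;*

*(c) $\delta_n(M_{\mathcal F},X)<1$ for some $n$.*

*The same holds for $M$ on a space of homogeneous type, with the number $1$ in (c) replaced by a positive constant depending only on that space.*

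The strict inequality in (c) cannot be relaxed, since $\delta_n(M_{\mathcal F},L^\infty)\le1$ and the dyadic maximal operator is unbounded on $L^1$. An $\ell^r$-valued maximal inequality gives $\delta_n=O(n^{-1/r})$. Thus Theorem C strengthens the main implication of [SIN].

Our last theorem requires no dyadic or martingale structure. Call $S$ an operator of *maximal type* if it acts on $[0,\infty]$-valued measurable functions modulo null sets, is positively homogeneous and subadditive, and satisfies
$$f_n\uparrow f\ \Longrightarrow\ Sf_n\uparrow Sf .$$
Such an operator is monotone. We set $Sf=S|f|$ for general $f$. All maximal operators in this paper are of this type.

**Theorem D.** *Let $S$ and $T$ be of maximal type.*

*(i) Let $X$ be $q$-concave with constant $L$, let $S$ be bounded on $X$, and let $q<s<\infty$. For every $f\in X$ there is a weight $w$ such that $\|h\|_X\le\|h\|_{L^s(w)}$ for all $h$, and*
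$$\|f\|_{L^s(w)}\le8L\|f\|_X,\qquad\|S\|_{L^s(w)}\le2L\,\Gamma(1-q/s)^{1/q}\,\|S\|_X .$$

*(ii) The following are equivalent:*

- *for every concave $X$, if $S$ is bounded on $X$, then $T$ is bounded on $X'$;*
- *for every $1<s<\infty$ and every weight $w$, if $S$ is bounded on $L^s(w)$, then $T$ is bounded on $L^{s'}(w^{1-s'})$.*

In Section 7 we deduce that Lerner's theorem holds for every Muckenhoupt basis, in particular for the strong and Zygmund maximal operators. We also obtain a one-sided version and a characterization of UMD function spaces.

**Sources of the methods.** Section 3 starts from the standard linearization by stopping times. Residue classes of stopping generations, and the use of concavity to obtain a contraction, also appear in [L4]. Lemma 1 below replaces the corona decomposition of that paper and yields the sharp power. Lemma 2 is a max-stable analogue of the use of stable variables in Maurey–Nikishin factorization. The passage from vector-valued inequalities to weights is due to Rubio de Francia [R1]; our Hahn–Banach argument is modelled on the case $s=2$ in [KLW].

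## 2. Three standard facts

**Dyadic systems.** By Hytönen and Kairema [HK, Theorem 4.1 and Proposition 7.9], a space of homogeneous type carries finitely many filtrations $\mathcal F^1,\dots,\mathcal F^J$, generated by dyadic cubes, such that
$$M_{\mathcal F^t}f\le C_0Mf,\qquad Mf\le C_0\sum_{t=1}^JM_{\mathcal F^t}f. \tag{1}$$
Here $J$ and $C_0\geq1$ depend only on the space.

**Rubio de Francia's algorithm.** Let $S$ be of maximal type with $\|S\|_X\le K$, where $0<K<\infty$. If $\|f\|_X\le1$, there is a weight $u$ with
$$|f|\le u,\qquad\|u\|_X\le4,\qquad Su\le2Ku. \tag{2}$$
Indeed, choose an a.e. positive $f_0\ge|f|$ with $\|f_0\|_X\le2$, and put $u=\sum_{k\ge0}(2K)^{-k}S^kf_0$.

**Variable exponents.** If $1\le p(\cdot)\le q$, then $L^{p(\cdot)}_v$ is $q$-concave with constant $1$. To see this, we may assume that $v=1$ and that the numbers $\lambda_j=\|f_j\|_{L^{p(\cdot)}}$ are positive with $\sum\lambda_j^q=1$. Each $f_j/\lambda_j$ has modular $1$. Concavity of $t\mapsto t^{p(x)/q}$ gives
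$$\int\Big(\sum_j|f_j|^q\Big)^{p(x)/q}d\mu\ge\sum_j\lambda_j^q\int|f_j/\lambda_j|^{p(x)}d\mu=1,$$
which proves the claim. The associate space of $L^{p(\cdot)}_v$ is $L^{p'(\cdot)}_{1/v}$, with norms equivalent up to absolute constants and the usual convention where $p'=\infty$ [DHHR, Section 3.2].

## 3. A pointwise inequality

In this section $M_{\mathcal F}$ is bounded on $X$, and $K=\|M_{\mathcal F}\|_X$. Testing on $E_ku$, with $u\in X$ positive, shows that $K\ge1$.

Fix $0\le f\in X$, a bounded function $0\le g\in X'$, and indices $a\le b$. Put $g^*=\max_{a\le k\le b}E_kg$. By monotone convergence, to estimate $\|M_{\mathcal F}\|_{X'}$ it suffices to estimate $\int fg^*\,d\mu$ uniformly in these data.

Define stopping times by $\tau_0=a$ and
$$\tau_{j+1}=\min\{k:\ \tau_j<k\le b,\ E_kg>2E_{\tau_j}g\},\qquad\min\emptyset=\infty .$$
Let
$$\nu=\max\{j:\tau_j<\infty\},\qquad\Omega_j=\{\nu\ge j\},\qquad P_jh=\sum_{k=a}^b\chi_{\{\tau_j=k\}}E_kh .$$
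Then $0\le\nu\le b-a$. The function $P_jh$ vanishes off $\Omega_j$, and on $\Omega_j$ the operator $P_j$ is the conditional expectation with respect to $\mathcal F_{\tau_j}$. In particular $P_j$ is symmetric, and $P_jh\le M_{\mathcal F}h$ for $h\geq0$. For $i\le j$, the function $P_ih$ is $\mathcal F_{\tau_j}$-measurable on $\Omega_j$, and $P_iP_jh=P_i(\chi_{\Omega_j}h)$.

We claim that
$$P_j\chi_{\Omega_{j+m}}\le2^{-m}\qquad(m\ge1). \tag{3}$$
By construction, $2^m\chi_{\Omega_{j+m}}P_jg\le P_{j+m}g$. Applying $P_j$ gives
$$2^m(P_jg)\,P_j\chi_{\Omega_{j+m}}\le P_jg,$$
which proves (3) where $P_jg>0$. On the $\mathcal F_{\tau_j}$-measurable set $\Omega_j\cap\{P_jg=0\}$, the function $g$ and all its later conditional expectations vanish. Hence $\tau_{j+1}=\infty$ on this set, and the left side of (3) is zero there.

On $\{\nu=j\}$ we have $g^*\le2P_jg$. Set
$$\alpha_j=P_j(f\chi_{\{\nu=j\}}),\qquad F=\sum_{j\ge0}\alpha_j .$$
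By the symmetry of $P_j$,
$$\int fg^*\,d\mu\le2\int Fg\,d\mu\le2\|F\|_X\|g\|_{X'}. \tag{4}$$
Also $F\le(b-a+1)M_{\mathcal F}f$, so $\|F\|_X<\infty$. This justifies the absorption arguments below.

For an integer $N\ge1$, put
$$R_N=\sum_{l=0}^{N-1}M_{\mathcal F}\big(f\chi_{\{\nu\equiv l\bmod N\}}\big).$$
We always have $\|R_N\|_X\le NK\|f\|_X$. If $X$ satisfies a lower $q$-estimate with constant $L$, Hölder's inequality gives
$$\|R_N\|_X\le LK\,N^{1/q'}\|f\|_X. \tag{5}$$

**Lemma 1.** *Let $\phi:\mathbb Z\to[0,1]$ be $N$-periodic. Suppose that $\eta>0$ and that $P_j[\phi(\nu-j)]\ge\eta$ on $\Omega_j$ for every $j\ge0$. Then, for every integer $r$,*
$$F\le\eta^{-1}M_{\mathcal F}\big(F\,\phi(\nu-r)\big)+R_N\quad\text{a.e.}$$

*Proof.* We work on the set $\{\nu=n\}$, where $F=\alpha_0+\dots+\alpha_n$. Let $j$ be the largest integer with $j\le n$ and $j\equiv r\pmod N$.

The indices $i\ge0$ with $j<i\le n$ are distinct modulo $N$, and $\alpha_i\le M_{\mathcal F}(f\chi_{\{\nu\equiv i\bmod N\}})$. So these $\alpha_i$ have sum at most $R_N$. If $j<0$, this finishes the proof.

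If $j\ge0$, the remaining part of $F$ is $F_j=\alpha_0+\dots+\alpha_j$. It is $\mathcal F_{\tau_j}$-measurable on $\Omega_j\supset\{\nu=n\}$, and $F_j\le F$ everywhere. Since $\phi(\nu-r)=\phi(\nu-j)$, on $\Omega_j$ we get
$$M_{\mathcal F}\big(F\phi(\nu-r)\big)\ge P_j\big[F_j\,\phi(\nu-j)\big]=F_j\,P_j[\phi(\nu-j)]\ge\eta F_j .\qquad\square$$

We record one consequence. Let $m,n\ge1$ and $N=mn$, and let $\phi$ be the indicator of $\{0,\dots,m-1\}+N\mathbb Z$. On $\Omega_j$ we have $\phi(\nu-j)\ge1-\chi_{\Omega_{j+m}}$, so (3) allows $\eta=1-2^{-m}$. The $n$ functions
$$F\phi(\nu-r),\qquad r=0,m,\dots,(n-1)m,$$
are disjointly supported and sum to $F$. Taking the minimum over these $r$ in Lemma 1, and then norms, gives
$$\|F\|_X\le\frac{\delta_n(M_{\mathcal F},X)}{1-2^{-m}}\,\|F\|_X+\|R_{mn}\|_X. \tag{6}$$

## 4. The upper bounds and the criterion

In the proof of Theorem B we may assume $K<\infty$. Put $D=LK\ge1$. We use the relations $1-1/q'=1/q$, $q/q'=q-1$ and $(q')^{q-1}\le e$.

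### Proof of Theorem B(i)

Let $\phi(i)=2^{-i/q}$ for $0\le i<N$, and extend $\phi$ periodically. Then $\phi(i)\ge2^{-i/q}$ for all $i\ge0$. By (3), on $\Omega_j$,
$$P_j(\nu-j)=\sum_{m\ge1}P_j\chi_{\Omega_{j+m}}\le1 .$$
The conditional Jensen inequality therefore shows that Lemma 1 applies with $\eta=2^{-1/q}$.

We have $\sum_{r=0}^{N-1}\phi(\nu-r)^q\le2$. By $q$-concavity, some $r$ satisfies
$$\|F\phi(\nu-r)\|_X\le L(2/N)^{1/q}\|F\|_X .$$
Lemma 1 and (5) now give
$$\|F\|_X\le D(4/N)^{1/q}\|F\|_X+DN^{1/q'}\|f\|_X .$$
Choose $N=\lceil4(q'D)^q\rceil\le5(q'D)^q$. The first coefficient on the right is then at most $1/q'$, so
$$\|F\|_X\le qDN^{1/q'}\|f\|_X\le5e\,qD^q\|f\|_X .$$
Since $10e<28$, the result follows from (4). $\square$

### Proof of Theorem B(ii)

Among $n$ disjointly supported functions whose sum has norm at most $1$, one has norm at most $Ln^{-1/q}$. Hence $\delta_n(M_{\mathcal F},X)\le Dn^{-1/q}$. In (6), take
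$$m=\lceil\log_2q\rceil,\qquad n=\big\lceil\big((q')^2D\big)^q\big\rceil\le2\big((q')^2D\big)^q .$$
Then $1-2^{-m}\ge1/q'$ and $\delta_n\le(q')^{-2}$. So the coefficient of $\|F\|_X$ on the right of (6) is at most $1/q'$. By (5),
$$\|F\|_X\le qD(mn)^{1/q'}\|f\|_X\le2e^2qmD^q\|f\|_X .$$
Since $4e^2<30$, the result follows from (4). $\square$

### Proof of Theorem A(i) and (ii)

By (1) and Theorem B(ii),
$$\|M\|_{X'}\le30\,C_0J\,q\lceil\log_2q\rceil\,\big(C_0L\|M\|_X\big)^q .$$
Since $q\lceil\log_2q\rceil\le4^q$, this proves (i). Part (ii) follows from the facts on variable exponents in Section 2. $\square$

### Proof of Theorem C

It is clear that (b) implies (c).

*(c) implies (a).* Choose $m$ with $1-2^{-m}>\delta_n(M_{\mathcal F},X)$. Then (6) and the bound $\|R_{mn}\|_X\le mnK\|f\|_X$ give $\|F\|_X\le C\|f\|_X$, with $C$ independent of $f,g,a,b$. Now apply (4).

On a space of homogeneous type, use the threshold $1/C_0$. If $\delta_n(M,X)<1/C_0$, then (1) gives $\delta_n(M_{\mathcal F^t},X)<1$ for every $t$. So each $M_{\mathcal F^t}$, and hence $M$, is bounded on $X'$.

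*(a) implies (b).* This is a standard extrapolation argument. Let $S$ denote $M_{\mathcal F}$ or $M$. Let $f_1,\dots,f_n\ge0$ be disjointly supported, with sum $f$ of norm at most $1$, and let $g\ge0$ satisfy $\|g\|_{X'}\le1$. Apply (2) in $X$ and in $X'$ to obtain $u\ge f$ and $v\ge g$. Put $w=v/u$ and $\sigma=1/w$.

For $\mathcal F$, or for each $\mathcal F^t$, we have $E_ku\le C_1u$ and $E_kv\le C_2v$, with constants independent of $f,g,n$. Hence
$$E_kw\le C_1\frac{E_kv}{E_ku},\qquad E_k\sigma\le C_2\frac{E_ku}{E_kv},\qquad E_kw\cdot E_k\sigma\le A:=C_1C_2 .$$
This implies the weighted Doob inequality; we recall the argument of [L1]. Let superscripts indicate conditional expectations and maximal operators of the filtration with respect to $w\,d\mu$ or $\sigma\,d\mu$. For $h\ge0$,
$$E_kh=E_k\sigma\cdot E_k^\sigma(hw)\le A\,\frac{E_k[M^\sigma(hw)]}{E_kw}\le A\,M^w\big[\sigma M^\sigma(hw)\big].$$
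Two applications of Doob's $L^2$ inequality show that the maximal operator of the filtration has norm at most $4A$ on $L^2(w)$. In both settings, therefore, $\|S\|_{L^2(w)}\le C_3$, with $C_3$ independent of $f,g,n$.

Let $H=\min_iSf_i$. Then $H^2\le n^{-1}\sum_i(Sf_i)^2$ and $\sum_if_i^2=f^2\le u^2$. It follows that
$$\int Hg\,d\mu\le\Big(\int H^2w\,d\mu\Big)^{1/2}\Big(\int uv\,d\mu\Big)^{1/2}\le\frac{C_3}{\sqrt n}\int uv\,d\mu\le\frac{16C_3}{\sqrt n}.$$
Since $X''=X$ isometrically [LN], we obtain $\delta_n(S,X)\le16C_3n^{-1/2}$. $\square$

## 5. Sharpness

### Proof of Theorem A(iii)

We construct a weighted example, perturb its exponent, and then remove the weight by a dilation.

*Step 1: a weighted example.* For $R\ge1$, let
$$w(x)=\max\{e^{-R},\min(1,1/|x|)\},\qquad x\in\mathbb R .$$
We claim that $Mw\le9Rw$. This is clear for $|x|\le1$. For $|x|>1$, use $w\le e^{-R}+w_0$, where $w_0=w\chi_{[-e^R,e^R]}$. We have $w_0(y)\le1/|y|$ and $\|w_0\|_1=2(1+R)$. So the average of $w_0$ over an interval $I\ni x$ is at most $2/|x|$ if $|I|\le|x|/2$, and at most $4(1+R)/|x|$ otherwise. The claim follows.

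The Fefferman–Stein inequality $\int(Mf)^qw\le C_q\int|f|^qMw$ from [FS] now gives
$$\|M\|_{L^q(w)}\le C_qR^{1/q}. \tag{7}$$
Let $g=w\chi_{[0,e^R]}$ and $G(x)=x^{-1}(\log x)\chi_{[1,e^R]}(x)$. Averaging over $[0,x]$ shows that $Mg\ge G$. Moreover,
$$\int g^{q'}w^{1-q'}dx=1+R,\qquad\int G^{q'}w^{1-q'}dx=\frac{R^{q'+1}}{q'+1}. \tag{8}$$

*Step 2: perturbing the exponent.* Put $v=w^{1/q}$ and $\beta=\log(1/v)$, so that $0\le\beta\le R/q$. Fix $t_0>0$ with $(1+t_0R)/q<1$. For $0\le t\le t_0$, define
$$\frac1{r_t(x)}=\frac1q+t\beta(x),\qquad Y_t=L^{r_t(\cdot)}_v,\qquad Z_t=L^{r_t'(\cdot)}_{1/v}.$$
Then $1<(r_t)_-\le(r_t)_+=q$, $Y_0=L^q(w)$ and $Z_0=L^{q'}(w^{1-q'})$.

By [D1], $M$ is bounded on $L^{r(\cdot)}(\mathbb R)$ whenever $1<r_-\le r_+<\infty$ and $r$ is Lipschitz and constant outside a bounded interval. The exponent $r_{t_0}$ has these properties, and $v$ is bounded above and away from zero. So $M$ is bounded on $Y_{t_0}$.

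Let $0<t<t_0$, $\theta=t/t_0$ and $\|f\|_{Y_t}\le1$. Put
$$h=|fv|^{r_t},\qquad f_0=h^{1/q}/v,\qquad f_1=h^{1/r_{t_0}}/v .$$
Then $f_0$ and $f_1$ lie in the unit balls of $Y_0$ and $Y_{t_0}$, and $|f|=f_0^{1-\theta}f_1^\theta$. By Hölder's inequality, $Mf\le(Mf_0)^{1-\theta}(Mf_1)^\theta$. The weighted arithmetic–geometric mean inequality gives
$$(a_0^{1-\theta}a_1^\theta)^{r_t}\le a_0^q+a_1^{r_{t_0}}\qquad(a_0,a_1\ge0).$$
Apply this with $a_0=vMf_0/\|M\|_{Y_0}$ and $a_1=vMf_1/\|M\|_{Y_{t_0}}$, and integrate. We obtain
$$\|M\|_{Y_t}\le2\|M\|_{Y_0}^{1-\theta}\|M\|_{Y_{t_0}}^\theta .$$

The functions $g$ and $G$ are bounded and compactly supported, and $r_t'\to q'$ uniformly as $t\to0$. So their $Z_t$-norms converge to their $Z_0$-norms. By (7) and (8), we can fix $t=t(R)>0$ so small that
$$\|M\|_{Y_t}\le C_qR^{1/q},\qquad\|M\|_{Z_t}\ge c_qR, \tag{9}$$
with positive constants independent of $R$.

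*Step 3: removing the weight.* Put $\lambda=e^{-1/t}$, $p(x)=r_t(x/\lambda)$ and $Uf(x)=f(x/\lambda)$. The choice of $\lambda$ gives
$$v=\lambda^{1/r_t-1/q},\qquad1/v=\lambda^{1/r_t'-1/q'} .$$
A change of variables in the modular then shows that
$$\|Uf\|_{L^{p(\cdot)}}=\lambda^{1/q}\|f\|_{Y_t},\qquad\|Uf\|_{L^{p'(\cdot)}}=\lambda^{1/q'}\|f\|_{Z_t}.$$
Since $MU=UM$, the estimates (9) hold with $L^{p(\cdot)}$ and $L^{p'(\cdot)}$ in place of $Y_t$ and $Z_t$. This gives the asserted lower bound. Finally, let $R=n\to\infty$. By (9) and part (ii), $\|M\|_{L^{p(\cdot)}}\to\infty$. $\square$

### Proof of Theorem B(iii)

Let $\Omega=\{0,1,2,\dots\}$ with $\mu(\{j\})=2^{-j-1}$. For $k\ge0$, let $\mathcal F_k$ be generated by the points $0,\dots,k-1$. Then $E_kf(j)=f(j)$ for $j<k$, and
$$E_kf(j)=\sum_{i\ge0}2^{-i-1}f(k+i)\qquad(j\ge k).$$
For $3/4\le\rho<1$, let $\|f\|_X^q=\sum_j|f(j)|^q\rho^j$. This space is $q$-concave with constant $1$. By Jensen's inequality,
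$$M_{\mathcal F}f(j)^q\le\sum_{l\le j}|f(l)|^q+\sum_{i\ge1}2^{-i-1}|f(j+i)|^q .$$
Summing against $\rho^j$ gives $\|M_{\mathcal F}\|_X^q\le(1-\rho)^{-1}+1$.

The operator $g\mapsto\sum_k\chi_{\{k\}}E_kg$ is dominated by $M_{\mathcal F}$. Its adjoint with respect to $\mu$ sends $f$ to the function $j\mapsto\frac12\sum_{k\le j}f(k)$. Under the isometry $f\mapsto(\rho^{j/q}f(j))_j$ from $X$ onto $\ell^q$, this adjoint becomes convolution with the nonnegative kernel $(\frac12\rho^{i/q})_{i\ge0}$. Testing on indicators of long intervals shows that its norm is the sum of this kernel. Hence
$$\frac{\|M_{\mathcal F}\|_{X'}}{\|M_{\mathcal F}\|_X^q}\ge\frac{1-\rho}{2(1-\rho^{1/q})(2-\rho)}\longrightarrow\frac q2\qquad(\rho\to1).\qquad\square$$

## 6. Arbitrary maximal operators

On a concave space, a scalar bound for an operator of maximal type always implies a vector-valued bound.

**Lemma 2.** *Under the hypotheses of Theorem D(i), put $B=L\,\Gamma(1-q/s)^{1/q}\|S\|_X$. Then, for every finite family $0\le f_j\in X$,*
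$$\Big\|\Big(\sum_j(Sf_j)^s\Big)^{1/s}\Big\|_X\le B\,\Big\|\Big(\sum_jf_j^s\Big)^{1/s}\Big\|_X .$$

*Proof.* Let $\xi_j$ be independent positive random variables with $\mathbb P(\xi_j\le t)=\exp(-t^{-s})$. For numbers $a_j\ge0$, the variable $\max_ja_j\xi_j$ has the same distribution as $(\sum_ja_j^s)^{1/s}\xi_1$. Hence
$$\mathbb E\max_j(a_j\xi_j)^r=\Gamma(1-r/s)\Big(\sum_ja_j^s\Big)^{r/s}\qquad(0<r<s). \tag{10}$$

Monotonicity and homogeneity give $\max_j\xi_jSf_j\le S(\max_j\xi_jf_j)$. Use (10) with $r=1$, together with $\Gamma(1-1/s)\ge1$. For $g\ge0$ with $\|g\|_{X'}\le1$, we get
$$\int g\Big(\sum_j(Sf_j)^s\Big)^{1/s}d\mu\le\mathbb E\int g\,\max_j\xi_jSf_j\,d\mu\le\|S\|_X\,\mathbb E\big\|\max_j\xi_jf_j\big\|_X .$$

Next,
$$\Big(\mathbb E\big\|\max_j\xi_jf_j\big\|_X^q\Big)^{1/q}\le L\Big\|\Big(\mathbb E\max_j(\xi_jf_j)^q\Big)^{1/q}\Big\|_X=L\,\Gamma(1-q/s)^{1/q}\Big\|\Big(\sum_jf_j^s\Big)^{1/s}\Big\|_X .$$
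For finitely valued random variables, the inequality here is the definition of $q$-concavity. It extends to the $\xi_j$ by increasing approximation and the Fatou property. The equality is (10) with $r=q$.

Combine the last two displays by Hölder's inequality, and take the supremum over $g$. $\square$

### Proof of Theorem D(i)

We may assume $\|f\|_X=1$. We may also assume $\|S\|_X>0$; otherwise $S=0$, and the weight constructed for the identity operator works. By Hölder's inequality, $X$ is $s$-concave with the same constant $L$.

Take $u$ as in (2), and set
$$\mathcal C=\{h\ge0:\ h/u\in L^\infty\},\qquad V=\{\psi\text{ real-valued}:\ \psi/u^s\in L^\infty\}.$$
Then $\mathcal C\subset X$ and $S\mathcal C\subset\mathcal C$.

*Step 1: a positive functional.* For $\psi\in V$, let $\Pi(\psi)$ be the infimum of
$$(8Lt)^s-\sum_i\|k_i\|_X^s$$
over all $t\ge0$ and all finite, possibly empty, families $(k_i)$ and $(h_j)$ in $\mathcal C$ such that
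$$\psi+\sum_ik_i^s+(2B)^s\sum_jh_j^s\le t^su^s+\sum_j(Sh_j)^s. \tag{11}$$
Taking empty families and $t$ large shows that $\Pi(\psi)<\infty$.

Suppose (11) holds with $\psi=0$, and put $k=(\sum k_i^s)^{1/s}$ and $H=(\sum h_j^s)^{1/s}$. Take $s$-th roots and norms, and apply Lemma 2:
$$\max\{\|k\|_X,\,2B\|H\|_X\}\le4t+B\|H\|_X .$$
Thus $B\|H\|_X\le4t$ and $\|k\|_X\le8t$. By $s$-concavity, $\sum\|k_i\|_X^s\le(8Lt)^s$. It follows that $\Pi(0)=0$.

Inequalities of the form (11) can be added and multiplied by positive scalars. Hence $\Pi(\psi)\ge-\Pi(-\psi)>-\infty$, and $\Pi$ is sublinear. By the Hahn–Banach theorem, there is a linear functional $\Lambda\le\Pi$ on $V$.

For $h\in\mathcal C$, use (11) with the following three choices:

- $\psi=u^s$ and $t=1$;
- $\psi=-h^s$, $k_1=h$ and $t=0$;
- $\psi=(Sh)^s-(2B)^sh^s$, $h_1=h$ and $t=0$.

They give
$$\Lambda(u^s)\le(8L)^s,\qquad\|h\|_X^s\le\Lambda(h^s),\qquad\Lambda\big((Sh)^s\big)\le(2B)^s\Lambda(h^s). \tag{12}$$
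In particular, $\Lambda$ is positive.

*Step 2: passing to a weight.* We use the Yosida–Hewitt decomposition [YH]. For $\sigma$-finite $\mu$, a positive functional on $L^\infty(\mu)$ is the sum of two positive functionals. The first is integration against an $L^1$ function. The second vanishes on $\chi_{A_n}$ for some measurable sets $A_n\uparrow\Omega$.

Since $V=u^sL^\infty$, we obtain a function $w\ge0$ and sets $A_n\uparrow\Omega$ such that
$$\int\psi w\,d\mu\le\Lambda(\psi)\qquad(0\le\psi\in V),$$
with equality whenever $\psi$ is supported in some $A_n$. By (12),
$$\int|f|^sw\,d\mu\le\int u^sw\,d\mu\le(8L)^s .$$

For any measurable $h\ge0$, put $h_n=\min(h,nu)\chi_{A_n}\in\mathcal C$. Then (12) gives
$$\|h_n\|_X^s\le\int h_n^sw\,d\mu,\qquad\int(Sh_n)^sw\,d\mu\le(2B)^s\int h_n^sw\,d\mu .$$
Since $h_n\uparrow h$, both inequalities pass to $h$. The first forces $w>0$ a.e., so $w$ is a weight with the required properties. $\square$

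### Proof of Theorem D(ii)

The first condition implies the second, because $L^s(w)$ is $s$-concave and its associate space is $L^{s'}(w^{1-s'})$.

Assume the second condition. Let $S$ be bounded on a $q$-concave space $X$, and fix $s>q$. Given $0\le f\in X$ and $0\le g\in X'$, take the weight $w$ that part (i) provides for $f$. The inclusion $L^s(w)\subset X$ gives $g\in L^{s'}(w^{1-s'})$, and $T$ is bounded on that space by assumption. Since $f\in L^s(w)$, we conclude that
$$\int f\,Tg\,d\mu<\infty. \tag{13}$$

Suppose $T$ is unbounded on $X'$. Then there are nonnegative $f_n$ and $g_n$ in the unit balls of $X$ and $X'$ with $\int f_nTg_n\,d\mu\ge8^n$. Put $f=\sum2^{-n}f_n$ and $g=\sum2^{-n}g_n$. Monotonicity and homogeneity give $\int fTg\,d\mu\ge2^n$ for every $n$, which contradicts (13). $\square$

## 7. Consequences

A *basis* $\mathcal B$ in $\mathbb R^n$ is a family of open sets of finite positive measure. Let $M_{\mathcal B}f(x)$ be the supremum of the averages $\langle|f|\rangle_B$ over the sets $B\in\mathcal B$ containing $x$. Write $w\in A_{p,\mathcal B}$ if
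$$\sup_{B\in\mathcal B}\langle w\rangle_B^{1/p}\langle w^{1-p'}\rangle_B^{1/p'}<\infty. \tag{14}$$
The basis is a *Muckenhoupt basis* if $M_{\mathcal B}$ is bounded on $L^p(w)$ for all $1<p<\infty$ and all $w\in A_{p,\mathcal B}$. Examples are the cubes, the axis-parallel rectangles, and the Zygmund rectangles with side lengths $a,b,ab$ in $\mathbb R^3$; see [CMP, Section 3.1].

**Corollary 3.** *Let $X$ be a concave Banach function space over $\mathbb R^n$.*

*(i) If $\mathcal B$ is a Muckenhoupt basis and $M_{\mathcal B}$ is bounded on $X$, then $M_{\mathcal B}$ is bounded on $X'$.*

*(ii) Let $n=1$ and $M^\pm f(x)=\sup_{h>0}h^{-1}\int_0^h|f(x\pm t)|\,dt$. If $M^+$ is bounded on $X$, then $M^-$ is bounded on $X'$.*

*Proof.* We check the weighted condition in Theorem D(ii).

(i) The product in (14) is the norm of $f\mapsto\langle f\rangle_B\chi_B$ on $L^p(w)$. So if $M_{\mathcal B}$ is bounded on $L^s(w)$, then $w\in A_{s,\mathcal B}$. Equivalently, $w^{1-s'}\in A_{s',\mathcal B}$, and hence $M_{\mathcal B}$ is bounded on $L^{s'}(w^{1-s'})$.

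(ii) By Sawyer's theorem [Sa], boundedness of $M^+$ on $L^s(w)$ and boundedness of $M^-$ on $L^{s'}(w^{1-s'})$ are both equivalent to
$$\sup_{x\in\mathbb R,\ h>0}\langle w\rangle_{(x-h,x)}^{1/s}\langle w^{1-s'}\rangle_{(x,x+h)}^{1/s'}<\infty .\qquad\square$$

**Remark.** The conditions in Theorem D(ii) can fail for a maximal averaging operator $S=T$. For each $m\ge1$, take a star with a centre $o_m$ of mass $1$ and $m$ leaves of mass $m$. On the disjoint union of these stars, let $S$ be the maximal operator of the sets consisting of a centre and one of its leaves. At a leaf $\ell$ we have $Sf(\ell)\le|f(\ell)|+|f(o_m)|/m$, and $Sf(o_m)$ is at most the maximum of $|f|$ on that star. So $S$ is bounded on $L^3$. It is unbounded on $L^{3/2}$, because $\|S\chi_{\{o_m\}}\|_{3/2}^{3/2}\ge m^2(m+1)^{-3/2}$.

A Banach function space $Y$ has the *Hardy–Littlewood property* if the lattice maximal operators $f\mapsto\max_{k\le n}E_k|f|$ of the dyadic filtration are uniformly bounded on $L^2([0,1);Y)$. By the theorem of Bourgain [B] and Rubio de Francia [R2], $Y$ is a UMD space if and only if both $Y$ and its dual have this property. The hypothesis on the dual can be replaced by concavity.

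**Corollary 4.** *A Banach function space is UMD if and only if it is concave and has the Hardy–Littlewood property.*

*Proof.* A UMD lattice has finite cotype and is therefore concave, so necessity follows from the theorem just quoted.

Conversely, let $Y$ be $q$-concave with the Hardy–Littlewood property. Then $Y$ is order continuous, so $Y^*=Y'$. The space $X=L^2([0,1);Y)$ is a Banach function space on the product measure space. It is $\max(2,q)$-concave by Minkowski's inequality, and its associate space is the mixed-norm space $L^2(Y')$.

Let $\mathcal F_k$ be the product of the $k$-th dyadic $\sigma$-algebra with the full $\sigma$-algebra of the second factor. By hypothesis and the Fatou property, $M_{\mathcal F}$ is bounded on $X$. By Theorem B, it is bounded on $X'$. Thus $Y^*$ has the Hardy–Littlewood property, and $Y$ is UMD. $\square$
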